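\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathbf{e}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fL}{\mathfrak{L}}

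\begin{document}
\title{The size of the Type II range needed to detect primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ford and Maynard proved that, given Type I estimates of level $x^\gamma$ with
$\gamma<1$, a Type II range $[x^\theta,x^{\theta+\nu}]$ cannot detect primes if
$\nu$ is below some $\nu_0(\gamma)>0$. We show that the best such width satisfies
$\log(1/\nu_0(\gamma))\asymp 1/(1-\gamma)$. More generally, for every Type II range
with $\theta+\nu\le\frac12$ we determine the critical value of $1-\gamma$ up to an
absolute constant factor. On one side of it there are sequences with no primes,
and on the other the number of primes is determined up to a small relative error.
For $\theta=0$ we locate the transition asymptotically.
\end{abstract}
\maketitle

\section{Introduction}

Let $(a_n)$ and $(b_n)$ be non-negative sequences supported on $(x/2,x]$, where
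$(b_n)$ is a model whose sum over primes is understood, and put $w_n=a_n-b_n$.
To compare $\sum_p a_p$ with $\sum_p b_p$ one usually proves, for a large constant
$B$, a Type I estimate
\begin{equation}\label{I}
\sum_{m\le x^\gamma}\tau(m)^B\max_{\text{interval }I}
\Big|\sum_{n\in I}w_{mn}\Big|\le\frac{x}{\log^Bx}\tag{I}
\end{equation}
and a Type II estimate
\begin{equation}\label{II}
\Big|\sum_{(x/2)^\theta<m\le x^{\theta+\nu}}\ \sum_n\xi_m\xi'_nw_{mn}\Big|
\le\frac{x}{\log^Bx}\qquad\text{whenever }|\xi_m|,|\xi'_m|\le\tau(m)^B.\tag{II}
\end{equation}
Here $0<\gamma<1$, $0\le\theta<\frac12$ and $\nu>0$. Ford and Maynard \cite{FM}
introduced the optimal constants $C^\pm=C^\pm(\gamma,\theta,\nu)$ for which these
estimates imply
\[
(C^-+o(1))\sum_pb_p\le\sum_pa_p\le(C^++o(1))\sum_pb_p .
\]
We use their definition \cite[Definition 4.8]{FM}. It includes a growth condition
on $w_n$ and a prime number theorem for $b_n$, both valid when $b_n=1$ and $w_n$
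is bounded. We always have $0\le C^-\le1\le C^+$.

Selberg's parity example \cite{Selberg} shows that \eqref{I} alone never produces
primes; see Bombieri \cite{Bombieri} and Ford \cite{Ford} for what it does and
does not imply. Vaughan's identity \cite{Vaughan} gives $C^\pm=1$ when
$\nu>1-\gamma$. The results of \cite[Theorem 2.2 and \S4.4]{FM} show that an exact
asymptotic formula requires $\nu\ge(1-\gamma)/3$. Shorter ranges can still give
$C^->0$, by Harman's sieve \cite{Harman} or the sieve of \cite{FM}.
The first main theorem of Ford and Maynard \cite[Theorem 2.1]{FM} limits all such
methods: for each $\gamma<1$ one has $C^-=0$ once $\nu$ is small enough in terms of
$\gamma$. That theorem gives no rate. Our purpose is to find the true rate, by
proving matching bounds in both directions.

\section{Main Results}

\subsection{Minimal Type II range}
Let $\nu_0(\gamma)$ be the supremum of those $\nu_0\le\frac12$ such that
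$C^-(\gamma,\theta,\nu)=0$ for all $0\le\theta<\frac12$ and $0<\nu\le\nu_0$.

\begin{thm}[Minimal Type II range]\label{thm:min}
There is an absolute constant $K_0$ such that, for all $0<\gamma<1$,
\[
\exp\Big(-\frac{K_0}{1-\gamma}\Big)\le\nu_0(\gamma)\le
\exp\Big(-\frac{1}{K_0(1-\gamma)}\Big).
\]
\end{thm}

Thus primes can be detected with a range exponentially shorter than the one in
Vaughan's identity.

\subsection{Dependence on the position of the range}
Theorem \ref{thm:min} follows from a result that is uniform in all three
parameters. Throughout the paper we write
\[
c=1-\gamma,\qquad\beta=\theta+\nu,\qquad
L_\beta=\frac{\log(1/\beta)}{\log\log(9/\beta)},\qquad
\Delta=\beta L_\beta\,\frac{\log(1/\beta)}{\log(1/\nu)}.
\]

\begin{thm}[The critical level]\label{thm:main}
There is an absolute constant $K$ such that the following holds whenever
$0<\gamma<1$ and $0\le\theta<\theta+\nu\le\frac12$.
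\begin{itemize}
\item[(a)] Suppose that $1-\gamma\ge K\Delta$. For every $B$ and all large $x$ there
is a sequence with $0\le a_n\le2$ such that $w_n=a_n-1$ satisfies \eqref{I} and
\eqref{II}, and $a_p=0$ for every prime $p$. Moreover $C^-=0$ and $C^+\ge2$.
\item[(b)] Suppose that $1-\gamma\le\Delta/K$. Then
\[
|C^\pm(\gamma,\theta,\nu)-1|\le\exp\Big(-\frac{\beta^{1/4}}{K(1-\gamma)}\Big)\le\nu .
\]
\end{itemize}
\end{thm}

For fixed $\theta\in(0,\frac12)$ the transition therefore occurs at
$\log(1/\nu)\asymp_\theta1/c$. For $\theta=1-\gamma$, the case that arises for thin
sets, it occurs at $\log(1/\nu)\asymp\log^2(1/c)/\log\log(1/c)$.

\subsection{The family $\theta=0$}
For ranges starting at $0$, the type used by Duke, Friedlander and Iwaniec
\cite{DFI}, we can also find the constant.

\begin{thm}[A sharp threshold]\label{thm:zero}
Fix $\xi>0$, put $\nu=\xi c\log\log(1/c)/\log(1/c)$, and let $c\to0$.
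\begin{itemize}
\item[(a)] If $\xi<2$, then $C^-(\gamma,0,\nu)=o(1)$ and $C^+(\gamma,0,\nu)\ge2-o(1)$.
\item[(b)] If $\xi>2$, then $C^\pm(\gamma,0,\nu)=1+o(1)$.
\end{itemize}
\end{thm}

We do not determine whether $(1-\gamma)\log\nu_0(\gamma)$ has a limit, nor whether
$C^-$ vanishes exactly throughout the range of Theorem \ref{thm:zero}(a).

\section{Outline}

As in \cite{FM}, we replace an integer by the vector of logarithms of its prime
factors.

Our construction follows the plan of \cite[\S9]{FM}. One perturbs a modified
Liouville function so that it is extremal only at the primes, deletes the vectors
with a subsum in the Type II range, and restores \eqref{I} by a fragmentation
formula based on Linnik's identity. Two further ideas make this plan sharp. First,
a Gaussian average of multiplicative functions suppresses vectors with many small
components, which have too many subsums. Second, we expand the effect of the
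deletion in terms of only those fragments that take part in a forbidden subsum.
This avoids paying for the total variation of the fragmentation formula.

The sieve rests on a different principle. A $1$-bounded multiplicative function
which is well distributed, and whose Dirichlet series vanishes at $1$, must be
close to $-1$ even at rather small primes. This is the positivity argument behind
the classical zero-free regions (see Koukoulopoulos \cite{Kou} for general
multiplicative functions). Type II information excludes such behaviour, since a
large collection of small primes almost always has a product in the Type II range.
We express this by saying that certain polynomials have no common zero in a
polydisc. Skoda's division theorem \cite{Skoda} then gives a B\'ezout identity,
which we turn into sieve weights.

\subsection{Schematic of the paper}
Section \ref{sec:tools} connects vectors with integers. Sections \ref{sec:con} and
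\ref{sec:sieve}, which are independent, contain the construction and the sieve.
Theorems \ref{thm:min} and \ref{thm:main} are deduced in Section \ref{sec:min},
and Theorem \ref{thm:zero} in Section \ref{sec:zero}.

\section{Notation and basic tools}\label{sec:tools}

\subsection{Notation for vectors}
Vectors have positive components and arbitrary dimension, $\varnothing$ is the
empty vector, and $|\bx|$ is the sum of the components of $\bx$. Functions of
vectors are symmetric and measurable. Put
\[
\int F\,d\mu_\alpha=\sum_{k\ge1}\frac1{k!}\int_{x_1+\dots+x_k=\alpha}
\frac{F(\bx)}{x_1\cdots x_k}\,dx_1\cdots dx_{k-1},\qquad
\mu=\delta_\varnothing+\int_0^\infty\mu_\alpha\,d\alpha .
\]
Let $(F\star G)(\bx)=\sum_{\by\subseteq\bx}F(\by)G(\bx\setminus\by)$, summed over
the $2^{\dim\bx}$ subvectors. The identity $\id$ for $\star$ is the indicator of
$\varnothing$, and $\one$ is the constant function. We write $*$ for convolution of
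measures on $[0,\infty)$. By Fubini's theorem,
\begin{equation}\label{hom}
F\longmapsto F(\varnothing)\delta_0+\Big(\int F\,d\mu_a\Big)da
\quad\text{takes $\star$ to $*$.}
\end{equation}
The densities here are defined at every point, and \eqref{hom} holds pointwise.
The vectors with all components in $[\nu,\alpha]$ have $\mu$-measure $\alpha/\nu$.
Inserting the factor $1=\sum_ix_i/\alpha$, we deduce that
\begin{equation}\label{mass}
\mu_\alpha\{\bx:\min\bx\ge\nu\}\le1/\nu .
\end{equation}

\subsection{From functions to sequences}
The next lemma is a variant of \cite[Theorem 6.3]{FM} which needs no smoothness.

\begin{lem}\label{lem:transfer}
Let $u>1/c$ and $\eta>0$, and let $J\subset(0,\infty)$ be an open interval
containing $[u\theta,u\beta]\setminus\{0\}$. Let $\phi$ be a function on the
vectors of sum $u$, with values in $[-1,1]$, which vanishes if some component is at
most $\eta$ or some subsum lies in $J$. Suppose that
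\begin{equation}\label{TI}
\int(-1)^{\dim\bz}\phi(\by,\bz)\,d\mu_{u-|\by|}(\bz)=0\qquad(|\by|\le u-1).
\end{equation}
Then for every $B$ and all large $x$ there are $w_n\in[-1,1]$ satisfying \eqref{I}
and \eqref{II}, with $w_p=-\phi(u)$ at all primes $p\in(x/2,x]$. Hence
$C^-\le1-\phi(u)$ and $C^+\ge1+\phi(u)$.
\end{lem}

\begin{proof}
Put $f(\bx)=(-1)^{\dim\bx}\phi(u\bx/|\bx|)$. For the $j$-th prime $p$, let $\hat p$
be random, with $\int_2^{\hat p}dt/\log t$ uniform on $[j-1,j]$. The laws of the
$\log\hat p$ add up to $e^z\,dz/z$ on $[\log2,\infty)$. For squarefree
$n=p_1\cdots p_k\in(x/2,x]$ let $w_n=\EE f(\log\hat p_1,\dots,\log\hat p_k)$, with
independent $\hat p_i$, and let $w_n=0$ otherwise. Only primes $p\ge x^{\eta'}$
contribute, for a fixed $\eta'>0$. For these the prime number theorem gives
$\hat p=p(1+O(E))$, where $E=\exp(-(\log x)^{1/3})$. Hence every term of
\eqref{II} vanishes for large $x$.

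In \eqref{I} we may assume that $m$ is squarefree and composed of such primes, so
$\tau(m)\ll1$. Let $\by=(\log\hat p)_{p\mid m}$ and $I\subseteq(x/2m,x/m]$. In
$\sum_{n\in I}w_{mn}$ we may allow repeated primes (using independent copies of
$\hat p$), and replace the condition $\prod p_i\in I$ by $\prod\hat p_i\in I$, at a
cost $O(Ex/m)$. The sum becomes
\[
\EE\int_{e^\alpha\in I}e^\alpha\int f(\by,\bz)\,d\mu_\alpha(\bz)\,d\alpha .
\]
Here $\alpha/(\alpha+|\by|)\ge c-o(1)>1/u$, so the inner integral vanishes by
\eqref{TI} and rescaling. This proves \eqref{I}. For the last claim take $b_n=1$
and $a_n=1\pm w_n$.
\end{proof}

\subsection{The sieve theorem of Ford and Maynard}
Let $\cR$ be the set of vectors of sum $1$ with all components less than $c$ and
no non-empty proper subsum in $[\theta,\beta]$. A \emph{coagulation} of a vector is
obtained by merging groups of components into their sums. Let $\cZ$ be the set of
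vectors with all components at least $\nu$ which are subvectors of a coagulation
of an element of $\cR$. It is closed under taking subvectors, and
$\mu(\cZ)\le1/\nu$. Put
\[
\cH=\{\bx\in\cZ:|\bx|=1,\ \dim\bx\ge2\},\qquad
c_*=\begin{cases}c&\text{if }\theta=0,\\2c&\text{if }\theta>0.\end{cases}
\]
A function on the vectors with components at least $\nu$ and sum at most $1$ is
\emph{piecewise smooth} if it is a finite sum of smooth functions multiplied by
indicators of convex polytopes.

\begin{thm}[{\cite[Theorem 7.3]{FM}}]\label{thm:FM}
Let $\gamma>\frac12$ and $\beta\le\frac12$. Let $g$ be real, piecewise smooth and
supported on $|\bx|\le1-c_*$, with $g(\varnothing)=1$. If $\one\star g\le0$ on
$\cH$, then $C^-\ge1+\int_\cH\one\star g\,d\mu_1$. If $\one\star g\ge0$ on $\cH$,
then $C^+\le1+\int_\cH\one\star g\,d\mu_1$.
\end{thm}

In \cite{FM} the function $g$ is supported on
$\mathcal G_1=\{\bx\in\cZ:|\bx|+\psi(\bx)\le\gamma\}$. Here $\psi(\bx)$ is the
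supremum of the total size of the components below $\nu$ that can accompany $\bx$
in a coagulation of an element of $\cR$. We have $\psi=0$ if $\theta=0$, and always
$\psi\le c$ by \cite[Lemma 5.6]{FM}. As $\mathcal G_1$ is a finite union of
polytopes \cite[Lemma 7.6]{FM}, the form above follows on restricting $g$ to
$\mathcal G_1$. The case $\cR=\emptyset$, in which $C^\pm=1$, is treated in
\cite[\S10.1]{FM}.

\subsection{Skoda's theorem}
We need the following special case of \cite[Th\'eor\`eme 1]{Skoda}.

\begin{thm}\label{thm:Skoda}
Let $G_1,\dots,G_p$ be holomorphic on a polydisc $\Omega\subset\CC^D$. Put
$|G|^2=\sum|G_j|^2$ and $q=\min(D,p-1)$, and suppose that $\inf_\Omega|G|>0$. Then
there are holomorphic $f_1,\dots,f_p$ on $\Omega$ with $\sum f_jG_j=1$ and
$\int_\Omega|f|^2|G|^{-4q}\le2\int_\Omega|G|^{-4q-2}$.
\end{thm}

\section{Constructions}\label{sec:con}

\subsection{Modified Liouville functions}
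Let $\chi:(0,\infty)\to\CC$ be locally bounded and vanish near $0$. We write
$\chi(\bx)=\prod_i\chi(x_i)$ and
\[
Z_\chi=\exp_*\Big(-\frac{\chi(x)}x\,dx\Big)
=\delta_0+\Big(\int(-1)^{\dim\bx}\chi(\bx)\,d\mu_a\Big)da .
\]
We say that $\chi$ has \emph{length $\ell$} if this density vanishes for all
$a\ge\ell$. Multiplication by $e^{-\lambda x}$ preserves length, and adding
functions adds their lengths. If $\chi$ has length $1$, then $\chi(\bx)$ satisfies
\eqref{TI}. The next lemma supplies a flexible substitute for the functions of
\cite[\S9.1]{FM}.

\begin{lem}\label{lem:complete}
Fix $0<\ell\le\frac12$ and let $\eps$ be small in terms of $\ell$. Suppose that
$|\chi^0|\le1$, that $\chi^0$ vanishes near $0$, and that $\chi^0=1$ on
$(\eps,\infty)$. Put $m=\int_0^\eps|1-\chi^0|\le2\eps$. Then there is a function
$\chi$ of length $\ell$, called the completion of $\chi^0$, such that
\[
\chi=\chi^0\ \text{ on }(0,\ell/2],\qquad
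|\chi(x)-1|\le m^{(1-\ell)x/\eps}\quad(x>\eps).
\]
Completion commutes with complex conjugation, and preserves continuous or
holomorphic dependence on a parameter.
\end{lem}

\begin{proof}
Fix a real, smooth, compactly supported function
$V(x)=\int\widehat V(\omega)e^{i\omega x}d\omega$ which is $1$ on $[0,\ell/2]$ and
$0$ on $[\ell,\infty)$. Put $D(x)=Z_{\chi^0}([0,x])$ and
$k_\omega(x)=(1-\chi^0(x))(e^{i\omega x}-1)/x$. The Laplace transform of $D$ is
$s^{-1}\exp(-\int\chi^0(x)e^{-sx}dx/x)$, so Frullani's integral gives
$\exp_*(k_\omega\,dx)*D=e^{i\omega x}D$. Define $R$ by
\[
\delta_0-R\,dx=\int\widehat V(\omega)\exp_*(k_\omega\,dx)\,d\omega,
\qquad\text{so that}\qquad(\delta_0-R\,dx)*D=VD .
\]
To justify this and to bound $R$, choose $\lambda$ with
$e^{-\lambda\eps}=m^{1-\ell/2}$. Then
\[
\int|k_\omega|e^{\lambda x}dx
\le\int_0^\eps\frac{2\min(2,|\omega|x)}{x}\,dx+2m\lambda e^{\lambda\eps}
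\le4\log(2+|\omega|)+4+2\lambda m^{\ell/2},
\]
and $\sup|k_\omega|e^{\lambda x}\le2|\omega|e^{\lambda\eps}$. Since $\widehat V$
decays rapidly, $R(x)\ll_\ell\exp(\lambda(\eps+2m^{\ell/2}-x))$.

The function $R$ is continuous on $(\eps,\infty)$, where only convolutions of two
or more bounded functions contribute. Also $R*D$ vanishes on $(0,\ell/2)$. As
$Z_{\chi^0}$ is invertible, so does $R$ almost everywhere, and we set $R=0$ there.
For small $\eps$ we now have $|R(x)|\le e^{-(1-\ell/4)\lambda x}$ for all $x$. Put
\[
\chi(x)=\chi^0(x)+x\sum_{j\ge1}R^{*j}(x)/j .
\]
Then $|\chi-\chi^0|\le e^{x-(1-\ell/4)\lambda x}\le m^{(1-\ell)x/\eps}$. Finally,
$Z_\chi=Z_{\chi^0}*(\delta_0-R\,dx)$ has distribution function $VD$. Its density is
continuous on $(\eps,\infty)$, and hence vanishes on $[\ell,\infty)$. The last
assertions follow from the formulas for $R$ and $\chi$.
\end{proof}

\subsection{Fragmentation}
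We recall the device of \cite[Theorem 6.4]{FM} in our normalization. Let
$\zeta(\bx)=(-1)^{\dim\bx}1_{|\bx|<1}$, and put
\[
\fL=-\log_\star\zeta=\sum_{j\ge1}\frac{(-1)^j}j(\zeta-\id)^{\star j},\qquad
\cL_\alpha=\alpha\fL\,\mu_\alpha .
\]
The measure $\cL_\alpha$ lives on vectors with all components less than $1$, and
for $\alpha<1$ it is the unit mass at $(\alpha)$. For a bounded function $g$ on the
vectors of sum $u$, supported on those with all components greater than some
$\eta>0$, put
\[
\cT g(x_1,\dots,x_k)=\int g(\by_1,\dots,\by_k)\prod_id\cL_{x_i}(\by_i).
\]
Then $\cT g$ satisfies \eqref{TI}. Indeed, after integration over $\bz$ the vector
of all fragments of $\bz$ carries the weight
$\sum_k(-1)^k\fL^{\star k}/k!=\zeta$, which vanishes because $|\bz|\ge1$. If $g$
vanishes on vectors with a subsum in a given set, then so does $\cT g$.

\subsection{Parameters}
Fix an absolute constant $M\ge8$ such that Lemma \ref{lem:complete} applies with
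$\ell=\frac12$ to all $\eps\le1/M$. Let $A$ be a sufficiently large absolute
constant. Implied constants in this section do not depend on $A$. For
$\beta\le\frac12$ define $\kappa,\lambda,\eps,u,r,N$ by
\[
\kappa=\beta^A,\quad e^{-\lambda}=\kappa^{4M},\quad
(2\eps)^{1/(2\eps)}=\kappa^{4M+32},\quad u=\frac2c,\quad
r=\max\Big(1,\frac{2\beta u}\eps\Big),\quad N=\frac u\eps .
\]
Let $J=(u(\theta-\nu/2),u(\beta+\nu/2))\cap(0,\infty)$, and let $\cE$ be the set of
vectors with a subsum in $J$. Then $(u)\notin\cE$, and
\begin{equation}\label{params}
\frac1\eps\asymp\frac{\lambda}{\log\lambda},\quad\eps e^{\lambda\eps}\le1,\quad
N\le\frac r{2\beta}\le\frac r\kappa,\quad J\subset(0,r\eps),\quad
|J|\le\kappa^{-O(r)}\nu .
\end{equation}
Call a component \emph{small} if it is at most $\eps$, and let $d(\bx)$ be the
number of small components of $\bx$. A vector of sum at most $u$ has at most $N$
other components. Call $\chi$ \emph{admissible} if it has length $1$ and
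\[
|\chi(x)|\le e^{-1/\kappa}x/\eps\quad(x\le\eps),\qquad
|\chi(x)-1|\le3\min(\kappa,e^{-\lambda x})\quad(x>\eps).
\]
The construction combines the following two propositions.

\begin{prop}[A function with a strict maximum]\label{prop:margin}
There is a real function $\phi_0$ on the vectors of sum $u$ with
$\phi_0\ge-\frac1{10}$, $\phi_0(u)\ge\frac9{10}$ and
\[
\phi_0(u)-\phi_0(\bx)\ge\kappa^{C_1r}e^{-\lambda\min\bx}\qquad(\dim\bx\ge2),
\]
where $C_1$ is absolute. It is an integral of functions $\chi(\bx)$, with $\chi$
admissible, against a complex measure of total variation at most $3e^r$. These
$\chi$ vanish on a common interval $(0,\eta]$, and $\eta=\eps$ if $r=1$.
\end{prop}

\begin{prop}[Deleting the Type II set]\label{prop:delete}
There is an absolute constant $C_2$ with the following property. Let
$\nu\le\kappa^{C_2r}$, let $\chi$ be admissible, and put
$\cD=\cT(\chi1_{\cE^c})-\chi$. Then for all $\bx\notin\cE$ of sum $u$,
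\[
|\cD(\bx)|\le\kappa^{-C_2r}\nu,\qquad
|\cD(\bx)-\cD(u)|\le\kappa^{-C_2r}\nu\,e^{-\lambda\min\bx}.
\]
\end{prop}

\subsection{Proof of Proposition \ref{prop:margin}}
Put $v=\kappa^{-1}r^{-1/2}$, $\bar v=\min(1,v)$ and $\eta=\eps\bar v$. For
$\Re\tau\ge0$, let $\chi_\tau$ be the completion of length $\frac12$ of the function
$\chi^0_\tau$ which equals $0$ on $(0,\eta]$, $(x/e\eps)^\tau$ on $(\eta,\eps]$, and
$1$ on $(\eps,\infty)$. Let $t$ be a centred Gaussian variable of variance $v^2$,
and put
\[
\bar t=\min(1,|t|+v),\qquad\varrho=\kappa^4\,\bar t^{\,4}.
\]
Take the function equal to $0$, $\varrho$, $1$ on $(0,\eps]$, $(\eps,1/M]$,
$(1/M,\infty)$ respectively. Complete it to length $\frac12$, with $1/M$ in place of
$\eps$, and multiply by $\varrho^{Mx}$. The result $\psi_t$ is real, has length
$\frac12$, vanishes on $(0,\eps]$, and satisfies
\begin{equation}\label{psi}
\tfrac12\varrho^{1+Mx}\le\psi_t(x)\le2\varrho^{\max(1,Mx)}\qquad(x>\eps).
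\end{equation}
We have $\int|1-\chi^0_{it}|\le2\eps\bar t$. So for $x\ge\frac14$, Lemma
\ref{lem:complete} gives
$|\chi_{it}(x)-1|\le\varrho^{(M+8)x}\le\varrho^{2+Mx}$. Since $\chi_{it}=1$ on
$(\eps,\frac14]$, it follows that
\begin{equation}\label{dom}
|\chi_{it}(x)-1|\le\tfrac1{10}\psi_t(x)\qquad(x>\eps).
\end{equation}
Let $\Phi(\bx)=\EE\chi_{it}(\bx)$, which is real by symmetry, and let
$\Psi(\bx)=\EE\psi_t(\bx)\ge0$. With $t'$ an independent copy of $t$, define
\[
\phi_0=2\Phi-\Phi\star\Psi,\qquad\text{so that}\qquad
\phi_0(\bx)=\EE\big[2\chi_{it}(\bx)-(\chi_{it}+\psi_{t'})(\bx)\big].
\]
The expectation in $t$ is an integral along $\Re\tau=0$ against
$e^{\tau^2/2v^2}d\tau/(iv\sqrt{2\pi})$. Move it to $\Re\tau=1/\kappa$, where this
measure has total variation $e^{r/2}$. On that line $\chi_\tau$ and
$\chi_\tau+\psi_{t'}$ are admissible, by Lemma \ref{lem:complete} and \eqref{psi}.
This is the required representation.

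For the inequalities, put
\[
\Sigma(\bx)=\sum_{\varnothing\ne\by\subseteq\bx}\Psi(\by)
=\EE\prod_i(1+\psi_t(x_i))-1\le\EE\big[2N\varrho\,e^{2N\varrho}\big].
\]
With $y=1+|t|/v$ we have
$N\varrho\le\kappa\bar t^{\,4}/v^2\le\kappa\min(y^2,\bar v^2y^4)$. Hence
$\Sigma\ll\kappa\bar v^2$. The function $\Phi^0(\bx)=\EE\chi^0_{it}(\bx)$ equals $1$
if $d(\bx)=0$, and lies in $[0,e^{-v^2/2}]$ otherwise. By \eqref{dom},
$|\Phi-\Phi^0|\le\Sigma/10$. Since $\Phi^0$ depends only on the small components,
and $\Psi$ vanishes if one is present, we obtain
\[
|\phi_0-(1-\Sigma)\Phi^0|\le(\Sigma+\Sigma^2)/10\le\Sigma/5 .
\]
This gives $\phi_0\ge-\frac1{10}$ and $\phi_0(u)\ge\frac9{10}$. If $d(\bx)\ge1$, it
also gives
\[
\phi_0(u)-\phi_0(\bx)\ge1-e^{-v^2/2}-O(\kappa\bar v^2)\gg\bar v^2\ge1/r .
\]
Now let $d(\bx)=0$ and $\dim\bx\ge2$, and put $x_0=\min\bx\le u-1$. By \eqref{psi},
$\psi_t(u)\le\frac14\psi_t(x_0)$, and so
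\[
\phi_0(u)-\phi_0(\bx)\ge\tfrac45\Sigma(\bx)-\tfrac65\Sigma(u)
\ge\tfrac12\EE\psi_t(x_0)\ge\tfrac14\PP(|t|\ge1)\,\kappa^4e^{-\lambda x_0}.
\]
As $\PP(|t|\ge1)\gg e^{-r}$, the proof is complete.\qed

\subsection{Proof of Proposition \ref{prop:delete}}
We first describe the distribution of a selection of the fragments, once the other
fragments have been integrated out. Let $C$ be a large absolute constant. Let
$\cM_\alpha$ be the measure with unit mass at $\varnothing$ which, in each dimension
$k\ge1$, has density $\kappa^{-Ck}e^{-d(\by)/\kappa}$ with respect to the sum of two
measures. These are $dy_1\cdots dy_k$ on $(0,1)^k$ (the \emph{free} part), and
$dy_1\cdots dy_{k-1}$ on $\{\by\in(0,1)^k:|\by|=\alpha\}$ (the \emph{constrained}
part).

\begin{lem}\label{lem:marginal}
Let $\chi$ be admissible. For $\alpha\ge1$ there is a measure $\cK_\alpha$,
supported on $|\by|\le\alpha$ and with mass $\chi(\alpha)$ at $\varnothing$, such
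that $\int\chi\cdot(\one\star F)\,d\cL_\alpha=\int F\,d\cK_\alpha$ for all bounded
$F$. There are also functions $\cP_\alpha$ with
$\cP_\alpha\star\cP_{\alpha'}=\cP_{\alpha+\alpha'}$ and
\[
|\cK_\alpha|,\ |\cP_\alpha\mu|\le e^{3\kappa\alpha}\cM_\alpha,\qquad
|\cK_\alpha-\cP_\alpha\mu|\le3e^{(3\kappa-\lambda)\alpha}\cM_\alpha .
\]
\end{lem}

\begin{proof}
For a function $F$ and a vector $\by$, consider the measure
\[
\Pi F(\by)=F(\by)\delta_0+\Big(\int F(\by,\bz)\chi(\bz)\,d\mu_a(\bz)\Big)da .
\]
By \eqref{hom}, $\Pi(F\star G)=\Pi F\star\Pi G$, where values are multiplied by
convolution. Put $Z=Z_\chi$. Then
$\Pi\zeta(\by)=(-1)^{\dim\by}Z|_{[0,1-|\by|)}$, and $\Pi\zeta(\varnothing)=Z$ because
$\chi$ has length $1$. Put $\Theta(\varnothing)=0$, and
$\Theta(\by)=Z^{-1}*\Pi\zeta(\by)$ for $\by\ne\varnothing$. We take logarithms in
$\Pi\zeta=Z*(\id+\Theta)$; all series are finite on bounded intervals, since $\chi$
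vanishes near $0$. This gives $\Pi\fL(\varnothing)=\chi(a)\,da/a$ and, for
$\dim\by=k\ge1$,
\begin{equation}\label{PiL}
\Pi\fL(\by)=\sum_{j=1}^k\frac{(-1)^j}j\Theta^{\star j}(\by)
=:\fL(\by)\delta_0+h_\by(a)\,da .
\end{equation}
Set $h_\by(a)=0$ for $a\le0$. The first assertion then holds with
\[
\cK_\alpha=\chi(\alpha)\delta_\varnothing+\chi\cL_\alpha
+1_{\by\ne\varnothing}\,\alpha\chi(\by)h_\by(\alpha-|\by|)\,\mu .
\]

To estimate $h_\by$, give the measures $H=H_0\delta_0+h\,dx$ the submultiplicative
norm
\[
\|H\|=|H_0|+\int|h(x)|e^{(\lambda-\kappa)x}dx+\sup_x|h(x)|e^{(\lambda-\kappa)x}.
\]
By Frullani's integral, $Z^{-1}=(\delta_0+\lambda\,dx)*\exp_*(f\,dx)$, where
$f(x)=(\chi(x)-1+e^{-\lambda x})/x$. We have $|f|\le2\lambda$ on $(0,\eps]$, and
$|f(x)|\le4e^{-\lambda x}/x$ for $x>\eps$. By \eqref{params}, the weighted integral of
$|f|$ is $O(\log(1/\kappa))$ and its weighted supremum is $\kappa^{-O(1)}$. Hence
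$\|\exp_*(f\,dx)\|\le\kappa^{-O(1)}$. Since $|\chi(x)|/x\le2\min(1/\eps,1/x)$, we
likewise have $\|\Pi\zeta(\by)\|\le\kappa^{-O(1)}$.

Thus \eqref{PiL} is a sum of at most $k^{k+1}$ measures
$(\delta_0+\lambda\,dx)^{*j}*H$ with $j\le k$ and $\|H\|\le\kappa^{-O(k)}$. Here
$(\delta_0+\lambda\,dx)^{*j}=\delta_0+p_j\,dx$ on $[0,\infty)$, for a polynomial
$p_j$ with $|p_j(x)|\le(1+\lambda/\kappa)^je^{\kappa|x|}$ on $\mathbb R$. The density
of such a measure at $a$ differs from the polynomial $\int p_j(a-x)\,dH(x)$ by
$h(a)-\int_{x\ge a}p_j(a-x)\,dH(x)$. So there is a polynomial $p_\by$ such that, for
all real $a$,
\[
|p_\by(a)|\le k!\,\kappa^{-O(k)}e^{\kappa|a|},\qquad
|h_\by(a)-p_\by(a)|\le k!\,\kappa^{-O(k)}e^{-(\lambda-\kappa)a}.
\]
Put $\cP_\alpha(\varnothing)=1$ and
$\cP_\alpha(\by)=\alpha\chi(\by)p_\by(\alpha-|\by|)$. Both $h_\by$ and $p_\by$ vanish
unless all $y_i<1$. In that case $|\by|<k$ and
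$|\chi(\by)|/\prod y_i\le(2/\eps)^ke^{-d(\by)/\kappa}$. As
$\alpha\le e^{\kappa\alpha}/\kappa$, the stated bounds hold on the free part. On the
constrained part they hold because $|\fL(\by)|\le k^k$ and $\alpha<k$, and at
$\varnothing$ they follow from admissibility.

It remains to prove the semigroup law. Fix $\by$, let hats denote Laplace
transforms, and for $z\in\CC^k$ consider the entire function
\[
Z_z(s)=\sum_{I\subseteq\{1,\dots,k\}}z^Ie^{-s|\by_I|}\,\widehat{\Pi\zeta(\by_I)}(s),
\qquad z^I=\prod_{i\in I}z_i .
\]
The function $Z_0(s)=s(s+\lambda)^{-1}e^{-\widehat f(s)}$ has a simple zero at $0$.
For small $z$, let $\rho(z)$ be the zero of $Z_z$ inside a small fixed circle about
$0$. The argument principle and integration by parts give
\[
e^{\alpha\rho(z)}=1-\frac{\alpha}{2\pi i}\oint e^{\alpha s}
\log\frac{Z_z(s)}{Z_0(s)}\,ds .
\]
For $I\ne\emptyset$, the coefficient of $z^I$ in $-\log(Z_z/Z_0)$ is
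$e^{-s|\by_I|}\widehat{\Pi\fL(\by_I)}(s)$, by \eqref{PiL}. The last transform differs
from that of $p_{\by_I}$ by a function holomorphic near $0$. So the coefficient of
$z^I$ in $e^{\alpha\rho(z)}$ is $\alpha p_{\by_I}(\alpha-|\by_I|)$. Now compare
coefficients of $z_1\cdots z_k$ in
$e^{\alpha\rho}e^{\alpha'\rho}=e^{(\alpha+\alpha')\rho}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:delete}]
Write $\bx=(\bxi,\alpha_1,\dots,\alpha_n)$, where the $\alpha_i$ are the components
that are at least $1$. Consider a tuple of vectors $\by=(\by_1,\dots,\by_n)$; we
call $\by_i$ its $i$-th \emph{block}. A \emph{witness} for $\by$ consists of a
subvector $\bxi'\subseteq\bxi$, subvectors $\bz_i\subseteq\by_i$ with
$|\bz_i|\le\alpha_i/2$, and choices $\sigma_i\in\{|\bz_i|,\alpha_i-|\bz_i|\}$, such
that
\[
|\bxi'|+\sigma_1+\dots+\sigma_n\in J .
\]
We say that it \emph{covers} the components of the $\bz_i$. Their total size is less
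than $r\eps$. Let $G(\by)=1$ if $\by$ has no witness, and $G(\by)=0$ otherwise. Then
$G(\varnothing)=1$, as $\bx\notin\cE$. If $|\by_i|=\alpha_i$ for all $i$, then
$G(\by)=1_{\cE^c}(\bxi,\by)$.

Define $G^*$ by $G(\by)=\sum_{\by'\subseteq\by}G^*(\by')$. By M\"obius inversion,
$|G^*(\by)|\le2^{\dim\by}$, and $G^*(\by)=0$ unless every component of $\by$ is
covered by some witness. Applying Lemma \ref{lem:marginal} in each block gives
\begin{equation}\label{expansion}
\cD(\bx)=\chi(\bxi)\int_{0<|\by|\le u}G^*(\by)\prod_id\cK_{\alpha_i}(\by_i).
\end{equation}
We have $|\chi(\bxi)|\le e^{3r-d(\bxi)/\kappa}$ and
$\prod_ie^{3\kappa\alpha_i}\le e^{3r}$. So the first inequality of the proposition
will follow from
\begin{equation}\label{key}
e^{-d(\bxi)/\kappa}\int_{0<|\by|\le u}|G^*(\by)|\prod_id\cM_{\alpha_i}(\by_i)
\le\kappa^{-O(r)}\nu .
\end{equation}

Split this integral according to the \emph{shape} of $\by$. This records the
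dimensions of the blocks, which non-empty blocks are constrained, and which
components are small. Put $k=\dim\by$ and $d=d(\bxi)+d(\by)$. The number of shapes
with a given $k$ is at most $4^k\kappa^{-k}(1-\kappa)^{-n}\le\kappa^{-O(k+r)}$.
A witness is specified by a set of components of $\by$ and a set of components of
$\bx$, the latter being $\bxi'$ together with those $\alpha_i$ for which we chose
$\alpha_i-|\bz_i|$. Each set has at most $r$ members that are not small. Since
$\sum_{j\le r}\binom{\lfloor N\rfloor}j\le\kappa^{-r}(1+\kappa)^N$, a given shape
allows at most $\kappa^{-O(r)}2^d$ such specifications.

Each witness requires an affine function of $\by$ to lie in $J$, with linear part
$\sum_i\pm|\bz_i|$. We regard this as a linear form on the space of real vectors
having sum zero in each constrained block. If $q$ such forms are independent, the
corresponding conditions define a set of volume at most $|J|^q$. Indeed, the
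coordinates of integration lie in $(0,1)$, and some $q\times q$ minor of the forms
is a non-zero integer.

Suppose that $G^*(\by)\ne0$, and choose a maximal family of witnesses for $\by$
with independent forms. If it has $q$ members, we claim that
\begin{equation}\label{rank}
|\by|\le2qr\eps .
\end{equation}
By maximality, a vector annihilated by the chosen forms is annihilated by the form
of every witness. Applied to coordinate vectors, this shows that the family covers
every component of every free block. Applied to differences of coordinate vectors,
it shows that a witness covering one of the remaining components of a constrained
block covers all of them. Their total size is therefore at most
$\alpha_i/2=|\by_i|/2$. So the family covers at least half of $|\by|$, which proves
\eqref{rank}. In particular $q\ge1$.

If $d\le r$, then \eqref{rank} gives $k\le3qr$. These shapes contribute at most
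\[
\sum_{q\ge1}\big(\kappa^{-O(r)}|J|\big)^q\le\kappa^{-O(r)}\nu
\]
to \eqref{key}, provided $C_2$ is large. If $d>r$, then $k\le N+d\le d/\beta$, and we
use only one witness with a non-zero form. These shapes contribute at most
\[
|J|\sum_{d>r}e^{-d/\kappa}\kappa^{-O(d/\beta)}\le|J|,
\]
because $\beta/\kappa\ge\kappa^{-1/2}$ and $\kappa$ is small. This proves
\eqref{key}.

If $\min\bx<r$, the second inequality follows from the first, after increasing
$C_2$. Suppose that $\min\bx\ge r$. Then $\bxi$ is empty and every $\alpha_i/2$
exceeds $r\eps$. Hence $G(\by)=1_{\cE^c}(\by)$, and $G^*$ depends neither on $\bx$
nor on the division of $\by$ into blocks. In \eqref{expansion}, replace the
$\cK_{\alpha_i}$ by $\cP_{\alpha_i}\mu$ one at a time. By Lemma \ref{lem:marginal}
and \eqref{key}, the total error is at most
$\kappa^{-O(r)}\nu e^{-\lambda\min\bx}$. By the semigroup law the result is
$\int_{0<|\by|\le u}G^*\cP_u\,d\mu$, which is independent of $\bx$. The same
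argument applies to the vector $(u)$, and the proposition follows.
\end{proof}

\section{Sieving}\label{sec:sieve}

The parameters of Section \ref{sec:con} are not used here. We assume that
$\beta\le\frac12$ and $c_*\le\frac14$, and write $\operatorname{Poi}(y)$ for a
Poisson variable of mean $y$.

\begin{prop}[Sieve bounds]\label{prop:sieve}
Fix $0<\rho<\frac14$ and let $L$ be large in terms of $\rho$. Put
$h=\lceil\log^3L\rceil$ and $\sigma=hL/c_*$, and let $H\in[h,20h]$ be an integer.
Let $x_1,x_2,\dots$ be independent variables with density
\begin{equation}\label{density}
\frac{\sigma}{H-h+1}\,\PP\big(h\le1+\operatorname{Poi}(\sigma x)\le H\big)\qquad(x>0).
\end{equation}
Suppose that $m_0\ge0$ and that
$\PP((x_1,\dots,x_m)\in\cZ)\le e^{m_0}(1-2\rho)^{2m}$ for all $m\ge1$. Then
\[
|C^\pm-1|\le\nu^{-3}\exp\big(m_0+L^3-L^{-(2+\rho)L}/c_*\big).
\]
\end{prop}

\subsection{A B\'ezout identity}
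Put $n=\lceil hL(1+(\log L)^{-1/2})\rceil$ and $\delta=L^{-(2+\rho/2)L}$. For
$z\in\CC^{3n}$, let $\operatorname{av}(z)$ be the average of $z_h,\dots,z_H$, and
define polynomials $S_j$ by
\[
\sum_{j\ge0}S_j(z)T^j=\exp\Big(\sum_{i=1}^{3n}\frac{1+z_i}i\,T^i\Big).
\]
With further variables $z'_n,\dots,z'_{3n}$ and $y$, put
\[
G_0=\operatorname{av}(z)-(1-2\rho)y,\qquad
G_j=S_j(z)+\delta z'_j\quad(n\le j\le3n).
\]

\begin{lem}\label{lem:bezout}
There are power series $f_j$ in $(z,z',y)$, with real coefficients
$f_{j,\mathbf m}$, such that $f_0G_0+\sum_{j=n}^{3n}f_jG_j=1$ and
$\sum_{\mathbf m}|f_{j,\mathbf m}|(1+\delta/2)^{|\mathbf m|}\le e^{L^3/2}$.
\end{lem}

\begin{proof}
First suppose that all $|z_i|\le1$ and that $|\operatorname{av}(z)|\le1-\rho$.
Choose $i\in[h,H]$ with $1+\Re z_i\ge\rho$, and put
$m=\lceil2n/i\rceil\le(2+o(1))L$. Then $2n\le mi\le3n$. Since every
$2+2\Re z_k$ is non-negative,
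\[
\sum_{j=0}^{mi}S_j(z)\overline{S_{mi-j}(z)}
=[T^{mi}]\exp\Big(\sum_k\frac{2+2\Re z_k}k\,T^k\Big)
\ge\frac{(2\rho/i)^m}{m!}\ge L^{-(2+o(1))L}.
\]
For $j\le3n$ the polynomial $S_j$ has non-negative coefficients, degree at most $j$,
and value $j+1$ at $(1,\dots,1)$. Each term on the left has an index in $[n,3n]$,
and so
\begin{equation}\label{nozero}
\max_{n\le j\le3n}|S_j(z)|\ge L^{-(2+o(1))L}.
\end{equation}
Now let $(z,z',y)$ lie in the polydisc $\Omega$ of radius $1+\delta$. If
$|G_0|<\delta$, then \eqref{nozero} applies to $z/(1+\delta)$. Also
$G_j=S_j(z/(1+\delta))+O(n^2\delta)$. Therefore $\delta\le|G|\le n^{O(1)}$ on
$\Omega$.

The dimension of $\Omega$ is $O(n)$, so Theorem \ref{thm:Skoda} gives a solution
with $\int_\Omega|f|^2\le\delta^{-O(n)}$. The monomials are orthogonal on $\Omega$.
By the Cauchy--Schwarz inequality, the sum in the lemma is at most
$\delta^{-O(n)}=\exp(O(L^2\log^4L))$. As the $G_j$ have real coefficients, we may
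replace each $f_{j,\mathbf m}$ by its real part.
\end{proof}

\subsection{Proof of Proposition \ref{prop:sieve}}
Put $\lambda=\delta\sigma/(20n)\ge\delta/(40c_*)$ and
\[
\|F\|=\int_\cZ|F(\bx)|e^{\lambda|\bx|}\,d\mu .
\]
Since $\cZ$ is closed under taking subvectors, $\|F\star G\|\le\|F\|\|G\|$. For
$1\le i\le3n$, let $X_i$ be supported in dimension one, with
$X_i(x)=e^{-\sigma x}(\sigma x)^i/(i-1)!$. Then
$\|X_i\|\le(1-\lambda/\sigma)^{-i}\le1+\delta/2$. Let
$Y=\operatorname{av}(X)/(1-2\rho)$. The density \eqref{density} is
$\operatorname{av}(X)(x)/x$, so the Cauchy--Schwarz inequality gives
\[
\|Y^{\star m}\|\le(1-2\rho)^{-m}\,\PP((x_1,\dots,x_m)\in\cZ)^{1/2}
(\EE e^{2\lambda x_1})^{m/2}\le e^{m_0}(1+\delta/2)^m .
\]

Let $W(\bx)=(-1)^{\dim\bx}e^{-\sigma|\bx|}$. For any $s$,
\begin{equation}\label{W}
(W\star e^{-s\sigma|\cdot|})(\bx)=\prod_i(e^{-s\sigma x_i}-e^{-\sigma x_i}).
\end{equation}
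For $s=1-T$ this agrees with $\exp_\star(\sum_iX_iT^i/i)$ modulo $T^{3n+1}$.
Dividing by $1-T$ and comparing coefficients, we find that
\[
S_j(X)=W\star V_j(\sigma|\cdot|),\qquad V_j(t)=e^{-t}\sum_{i\le j}\frac{t^i}{i!}
\qquad(j\le3n),
\]
where polynomials are evaluated using $\star$. Let $0\le U\le1$ be smooth, equal to
$1$ on $[0,hL]$ and supported in $[-1,hL+1]$, with its first four derivatives
$O(1)$. For $n\le j\le3n$ put
\[
U_j=U\cdot(1-V_j),\qquad R_j=W\star U_j(\sigma|\cdot|),\qquad
F_j=(V_j+U_j)(\sigma|\cdot|).
\]
Then $S_j(X)+R_j=W\star F_j$, and $F_j(\bx)=1$ for $|\bx|\le c_*$.

We claim that $\|R_j\|\le\delta$. By the Poisson tail bound, $e^{t/n}U_j(t)$ and
its first four derivatives are
$\ll\PP(\operatorname{Poi}(hL+1)\ge n-3)\le\exp(-\frac13L\log^2L)$. Hence
\[
U_j(t)=\int u_j(\omega)e^{-(1/n-i\omega)t}d\omega,\qquad
u_j(\omega)\ll n(1+|\omega|)^{-4}\exp(-\tfrac13L\log^2L).
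\]
For $s=1/n-i\omega$, the norm of \eqref{W} is at most
\[
\exp\int_0^\infty e^{-t/2n}\min\big(2,(1+|\omega|)t\big)\frac{dt}t
\ll n^2(1+|\omega|)^2 .
\]
Integrating over $\omega$ proves the claim.

Now substitute $z_i=X_i$, $z'_j=R_j/\delta$ and $y=Y$ in Lemma \ref{lem:bezout}.
All these functions vanish at $\varnothing$, so the power series are finite sums in
each dimension. Moreover $G_0$ becomes zero. Multiplying the resulting $f_j$ by $W$,
we obtain real smooth functions $A_j$ with
\[
\id=\sum_{j=n}^{3n}A_j\star F_j,\qquad\|A_j\|\le\nu^{-1}e^{m_0+L^3/2},\qquad
\|F_j\|\le\nu^{-1}e^{O(n)}.
\]
Here we used $\mu(\cZ)\le1/\nu$ and $V_j(t)\le2^je^{-t/2}$. Let $A_j'$ and $F_j'$ be
the restrictions of $A_j$ and $F_j$ to $|\bx|\le\frac14$, and put
$E=\id-\sum_jA_j'\star F_j'$. This function is piecewise smooth and is supported on
$\frac14<|\bx|\le\frac12$. Hence
\begin{equation}\label{Esmall}
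\int_\cZ|E|\,d\mu\le e^{-\lambda/4}\sum_j\|A_j\|\|F_j\|
\le\tfrac12\nu^{-2}e^{m_0+L^3-\lambda/4}.
\end{equation}

Let $\Lambda$ be supported in dimension one, with $\Lambda(x)=x$, so that
$(\Lambda\star\one)(\bx)=|\bx|$. Then
\[
\Lambda-\Lambda\star E=\sum_j\big(A_j'\star|\cdot|-\Lambda\star A_j'\star(\one-F_j')\big).
\]
Regard $F_j'$ as a function of the sum of its argument. On vectors of sum $1$ the
right side equals $\one\star g$, where
\[
g(\by)=\sum_j\Big(A_j'(\by)(1-|\by|)-(\Lambda\star A_j')(\by)\big(1-F_j'(1-|\by|)\big)\Big).
\]
The function $g$ is piecewise smooth and vanishes for $|\by|>1-c_*$, and
$g(\varnothing)=\sum_jA_j(\varnothing)=1$. On $\cH$ we have $\Lambda=0$, and so
$|\one\star g|\le\one\star|E|$ there.

For $\eps>0$ let $E_\eps=(E^2+\eps^2)^{1/2}1_{0<|\bx|\le1/2}$, a piecewise smooth
majorant of $|E|$. Theorem \ref{thm:FM} applies to $g\pm E_\eps$. Together with
\eqref{mass}, it gives
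\[
|C^\pm-1|\le2\int_\cH\one\star E_\eps\,d\mu_1\le\frac2\nu\int_\cZ E_\eps\,d\mu .
\]
Let $\eps\to0$ and use \eqref{Esmall}.\qed

\subsection{Subsums of random vectors}
The next lemma verifies the hypothesis of Proposition \ref{prop:sieve}.

\begin{lem}\label{lem:subsums}
There are absolute constants $C,\rho_0>0$ with the following property. Let
$0<\eps\le c$, let $r$ be a positive integer with $2r\eps\le\beta$, and suppose that
$m_0=3\lceil C(r\nu^{-1/r}+c/\eps)\rceil$ satisfies $m_0\eps\le\frac13$. If
$x_1,x_2,\dots$ are independent, with densities at least $1/(2\eps)$ on
$[\eps/8,9\eps/8]$, then $\PP((x_1,\dots,x_m)\in\cZ)\le e^{m_0-\rho_0m}$ for all $m$.
\end{lem}

\begin{proof}
Call $\bx$ \emph{good} if $|\bx|\le\frac12$ and there is an $s\in[0,\beta]$ such that
$\bx$ has a subsum in $(y-\nu,y]$ for every $y\in[s,s+c]$. A good vector is not in
$\cZ$. Otherwise some element of $\cR$ would consist of fragments of $\bx$ together
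with further components, each less than $c$, of total size at least $\frac12$. The
latter have a subsum in $[\beta-s-c,\beta-s]$. Adding a suitable subsum of $\bx$
would give a subsum in $(\theta,\beta]$, a contradiction.

We shall show that $m_0$ independent variables, uniform on $[\eps/8,9\eps/8]$, form a
good vector with probability at least $1-e^{-\rho_1m_0}$, where $\rho_1\in(0,1)$ is
absolute. Dividing into groups of size $m_0$ then gives the bound $e^{m_0-\rho_1m}$
for uniform variables. In general each $x_i$ may be taken uniform with probability
$\frac12$, which gives the bound $e^{m_0}(\frac12+\frac12e^{-\rho_1})^m$.

Divide by $\eps$, so that the variables are uniform on $[\frac18,\frac98]$. We use
$m_0/3$ of them at each of three stages. Each stage fails with probability
exponentially small in $m_0$, if $C$ is large.

\emph{Stage 1.} Starting from $S_0=[0,\nu/2]$, we construct sets $S_1,\dots,S_r$,
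each contained in an interval of length $\frac14$. Given $S_i$, form the union $U$
of the translates $S_i+x$ by successive new variables $x$. While $|U|<\frac14$ we
have $\EE|(S_i+x)\cap U|\le|S_i|/4$. So with conditional probability at least
$\frac12$ the next translate increases $|U|$ by at least $|S_i|/2$; call this a
success. Stop when $|U|\ge\frac14$, or after $Q=\lceil20\nu^{-1/r}\rceil$ successes.
As $U$ lies in an interval of length $\frac54$, we can choose $S_{i+1}\subseteq U$
with $|S_{i+1}|\ge\min(\frac1{20},Q|S_i|/10)$. At most $rQ$ successes are needed in
total, so Chernoff's bound applies. We end with $|S_r|\ge\frac1{20}$ and
$S_r\subseteq[s_0,s_0+\frac14]$, where $0\le s_0\le\frac98r+\frac14$. Every point of
$S_r$ exceeds some subsum by at most $\nu/2$.

\emph{Stage 2.} Among the next variables, those not exceeding $\frac12$ have total
at least $c/\eps$, again by Chernoff's bound. Their partial sums, starting from $0$,
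have gaps at most $\frac12$.

\emph{Stage 3.} Let $y\in[s_0+\frac12,s_0+\frac12+c/\eps]$. Choose a partial sum
$z\in[y-s_0-1,y-s_0-\frac12]$ from Stage 2. Then $y-z-S_r\subseteq[\frac14,1]$, and
each remaining variable lies in this set with probability at least $\frac1{20}$. If
one does, there is a subsum in $[y-\nu/2,y]$. We take a union bound over the
$O(c/(\eps\nu))$ points $y$ of a net of spacing $\nu/2$, which is affordable since
$\log(1/\nu)\le r\nu^{-1/r}$. Every interval $(y-\nu,y]$ in the range then contains a
subsum. On multiplying by $\eps$, we see that the vector is good with
$s=(s_0+\frac12)\eps\le2r\eps$.
\end{proof}

\section{Minimal Type II range}\label{sec:min}

\subsection{Proof of Theorem \ref{thm:main}(a)}
Use the parameters of Section \ref{sec:con}, and let $\phi_0$ be given by
Proposition \ref{prop:margin}. If $r=1$, then $J\subset(0,\eps)$ and $\phi_0$ already
vanishes on $\cE$. In this case put $\phi=\phi_0$.

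Suppose that $r>1$. By \eqref{params} we have $1/\eps\ll_AL_\beta$, and so
\[
r\log\frac1\kappa=\frac{4A\beta\log(1/\beta)}{c\eps}
\ll_A\frac\Delta c\log\frac1\nu\le\frac1K\log\frac1\nu .
\]
For large $K$ this gives $\nu\le\kappa^{(C_1+C_2+1)r}$. Put
$\phi=\cT(\phi_01_{\cE^c})$, which vanishes on $\cE$. Integrate Proposition
\ref{prop:delete} over the representation of $\phi_0$. For $\bx\notin\cE$ we find
that $|\phi(\bx)-\phi_0(\bx)|\le\frac1{10}$ and, if $\dim\bx\ge2$, that
\[
\phi(u)-\phi(\bx)\ge\big(\kappa^{C_1r}-3e^r\kappa^{-C_2r}\nu\big)e^{-\lambda\min\bx}\ge0 .
\]

In both cases $\phi$ satisfies \eqref{TI}, $\phi(u)\ge\frac45$, and
$-\frac15\le\phi\le\phi(u)$. Apply Lemma \ref{lem:transfer} to $\phi/\phi(u)$.\qed

\subsection{Proof of Theorem \ref{thm:main}(b)}
Since $\beta^{3/4}\log^2(1/\beta)<1<\log\log(9/\beta)$, we have
\begin{equation}\label{Delta}
\Delta\le\beta^{1/4}/\log(1/\nu).
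\end{equation}
This gives the second inequality in (b), and shows that $c_*\le\frac14$ for large
$K$. Fix $\rho\in(0,\frac14)$ with $(1-2\rho)^2\ge e^{-\rho_0}$. We apply Proposition
\ref{prop:sieve} with $H=20h$ and $L=\max(L_0,L_\beta/12)$, where $L_0$ is a large
absolute constant. Then $L\asymp L_\beta$ and $L^{-3L}\gg\beta^{1/4}$. Put
\[
\eps=\frac{16h}\sigma=\frac{16c_*}L,\qquad
r=\Big\lceil\frac{4\log(1/\nu)}{\log(1/\beta)}\Big\rceil\ll\frac{\beta L}{Kc}.
\]
The last bound uses $\nu\le\beta$ and $c\le\Delta/K$. For $2h\le\sigma x\le18h$ the
probability in \eqref{density} is close to $1$, so the density is at least
$1/(2\eps)$ on $[\eps/8,9\eps/8]$. Since $\nu^{-1/r}\le\beta^{-1/4}$, the number
$m_0$ of Lemma \ref{lem:subsums} satisfies
\[
m_0+L^3+\log(1/\nu)\ll r\beta^{-1/4}L^3\ll\frac{\beta^{3/4}L^4}{Kc}
\ll\frac{\beta^{1/4}}{Kc}.
\]
In particular $m_0\eps\ll1/K$, and also $r\eps\ll\beta/K$. So Lemma
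\ref{lem:subsums} applies when $K$ is large. As
$L^{-(2+\rho)L}/c_*\gg\beta^{1/4}/c$, with a constant independent of $K$,
Proposition \ref{prop:sieve} gives the result.\qed

\subsection{Proof of Theorem \ref{thm:min}}
Let $\nu\le e^{-K/c}$. If $\theta+\nu\le\frac12$, then \eqref{Delta} and Theorem
\ref{thm:main}(a) give $C^-=0$. Otherwise, carry out the construction with
$\frac12-\nu$ in place of $\theta$. The resulting $\phi$ vanishes whenever a subsum
lies in the interval $J\cup(u-J)$, which contains $[u\theta,u(\theta+\nu)]$. So Lemma
\ref{lem:transfer} again gives $C^-=0$.

For the upper bound, let $\nu=\exp(-1/(K_0c))$. We may assume that $\nu<\frac12$.
For $\theta=\frac12-\nu$ we have $\Delta\gg K_0c$. If $K_0$ is large, then Theorem
\ref{thm:main}(b) gives $C^-\ge1-\nu>0$.\qed

\section{Analysis of the family $\theta=0$}\label{sec:zero}

\subsection{Proof of Theorem \ref{thm:zero}(a)}
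Fix a small $\ell>0$ with $(2-4\ell)(1-2\ell)>(1+\ell)^2\xi$. Put
\[
u=\frac{1+\ell}c,\qquad\eps=(1+\ell)u\nu,\qquad\varrho=\eps^{(1-2\ell)/\eps}.
\]
Then $\eps\to0$ and $\eps^{-1}\log(1/\eps)\sim(1+\ell)^{-2}\xi^{-1}\log u$, so
$u\varrho^{2-4\ell}\to0$. Let $\chi_1$ be the completion of length $\ell$ of
$1_{x>\eps}$. By Lemma \ref{lem:complete}, $\chi_1(x)=1+o(\varrho^x)$ uniformly for
$x\ge\ell/2$.

We now add a function of length $1-\ell$ whose real part stays negative up to nearly
twice that length. It comes from a configuration familiar in Tur\'an's theory of
power sums. Fix an integer $d>2/\ell^2$, and put $\omega=e^{2\pi i/(2d+1)}$ and
$p_k=\sum_{j=1}^d\omega^{jk}$. Then $\Re p_k=-\frac12$ for $1\le k\le2d$. Let
$0\le V\le1$ be continuous, and positive exactly on $((1-2\ell)/d,(1-\ell)/d)$. Put
\[
\psi(x)=x\sum_{k\ge1}\frac{p_k}kV^{*k}(x),\qquad\text{so that}\qquad
Z_\psi=(\delta_0-\omega V\,dx)*\dots*(\delta_0-\omega^dV\,dx).
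\]
Thus $\psi$ has length $1-\ell$. It is independent of $c$, vanishes near $0$, and is
$O_\ell(x^2)$. On $(0,2-4\ell]$ only $k\le2d$ contribute, so $|\psi|\le-2d\,\Re\psi$
there. For small $c$ it follows that
\[
|1+\varrho^x\psi(x)|\le1+\tfrac12\varrho^x\,\Re\psi(x)\qquad(0<x\le2-4\ell).
\]
The intervals on which the $V^{*k}$ are positive cover $[\ell/2,\infty)$, so
$-\Re\psi\gg_\ell1$ on $[\ell/2,2-4\ell]$.

The function $\chi=\chi_1+\varrho^x\psi$ therefore has length $1$, vanishes on
$(0,\eps]$, and satisfies $|\chi|\le1$ on $(0,2-4\ell]$. For larger $x$ we have
$\chi(x)=1+O_\ell(\varrho^{2-4\ell})=1+o(1/u)$. Hence $\chi(u)=1+o(1)$, and the
supremum $S$ of $|\chi(\bx)|$ over $|\bx|=u$ is $1+o(1)$. Apply Lemma
\ref{lem:transfer} with $J=(0,\eps)$ and $\phi(\bx)=\Re\chi(\bx)/S$.\qed

\subsection{Proof of Theorem \ref{thm:zero}(b)}
Fix $\rho\in(0,\frac14)$ with $(2+\rho)(1-2\rho)^{-2}<\xi$. Apply Proposition
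\ref{prop:sieve} with $H=h$ and $L=(1-2\rho)^{-2}c/\nu$, recalling that now $c_*=c$.
The variables $x_i$ have mean $h/\sigma=(1-2\rho)^2\nu$. By Markov's inequality,
$\PP(x_i\ge\nu)\le(1-2\rho)^2$, so the hypothesis holds with $m_0=0$. We have
$L\log L\sim(1-2\rho)^{-2}\xi^{-1}\log(1/c)$. Thus $L^{-(2+\rho)L}/c$ exceeds a fixed
positive power of $1/c$, whereas $L^3+\log(1/\nu)\ll\log^3(1/c)$. Hence
$C^\pm=1+o(1)$.\qed

\end{document}
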